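# Sharp bounds on the infrared index of scalar induced gravitational waves for arbitrary curvature spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared part of scalar induced gravitational waves (SIGWs) is used as a model-independent template for pulsar timing array data. Its known form is an asymptotic law, derived for particular or slowly varying curvature spectra. We bound the index $n_{\rm GW}$ at finite frequency for spectra of arbitrary shape, using the exact radiation-era kernel for Gaussian perturbations. For every non-negative spectrum that vanishes below $k_-$, and every $k\le k_-/4$, the index is at least that of a single line at $k_-$ and is less than $2\sqrt3$. Both bounds are optimal. The floor always exceeds the value $2/3$ of supermassive black hole binaries. Three spectral lines can push the index above the causal value 3, but a single peak cannot. We also bound the growth across a frequency band and extend the bounds to spectra with infrared tails.

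## I. Introduction

Pulsar timing arrays (PTAs) have found evidence for a nanohertz gravitational wave background [1, 2]. Circular supermassive black hole binaries (SMBHBs) predict $n_{\rm GW}\equiv d\ln\Omega_{\rm GW}/d\ln k=2/3$, while the data favor a bluer spectrum. Yi, Gao, Gong, Wang and Zhang [3] compared the data with the infrared part of SIGWs. For a broken power law rising as $k^{n_1}$ up to a peak at $k_p$, they used

$$
n_{\rm GW}\simeq\begin{cases}2n_1, & n_1<3/2,\\ 3-3/\ln(k_p/k), & n_1=3/2,\\ 3-2/\ln(k_p/k), & n_1>3/2,\end{cases}\tag{1}
$$

and argued that the comparison is nearly model independent.

The causal $k^3$ scaling was analyzed in Ref. [4]. The logarithmic index, and its narrow-peak version $2-2/\ln(k_p/k)$, were derived in Ref. [5]. Detailed approximations exist for broken power laws [6, 7], lognormal peaks [8] and boxes [9]. The asymptotic scaling has also been extended to non-Gaussian perturbations and, by a physical argument, to higher orders [10]. These infrared laws assume a template, or a spectrum that is either slowly varying over an interval of length $k$ or confined to a much shorter one. They give no error bound. Spectra with several peaks [11] need not meet either assumption.

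In this paper we determine which infrared indices are possible when the shape is unrestricted. If the curvature spectrum vanishes below $k_-$, we prove that

$$
n_\delta(k_-/k)\le n_{\rm GW}(k)<2\sqrt3\qquad\text{for all }k\le k_-/4,\tag{2}
$$

where $n_\delta$ is the index of a monochromatic spectrum. Neither side can be improved. For single-peaked spectra the ceiling drops below 3, and the last line of Eq. (1) appears as its asymptotic form. We are not aware of earlier bounds of this kind. The proof of the ceiling adapts the method of positive-definite minorants from sphere packing and energy minimization [12].

Section II derives the bounds. Section III collects them and applies them to the PTA band, and Section IV concludes.

## II. SIGWs and infrared bounds

For Gaussian adiabatic perturbations in radiation domination, the late-time spectrum at leading order is [13]

$$
\Omega_{\rm GW}(k)=\int_0^\infty\! dv\int_{|1-v|}^{1+v}\! du\;T(u,v)\,\mathcal P_\zeta(uk)\,\mathcal P_\zeta(vk),\tag{3}
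$$

$$
T=\frac{3(1-d^2)^2(s^2-1)^2(u^2+v^2-3)^4}{1024\,u^8v^8}\left\{\pi^2\Theta(s-\sqrt3)+\left[\ln\left|\frac{s^2-3}{3-d^2}\right|-\frac{4uv}{u^2+v^2-3}\right]^2\right\},
$$

with $s=u+v$ and $d=u-v$. The kernel is non-negative and integrable. We write $q=uk$ and $p=vk$ for the scalar momenta.

Let $d\mu=\mathcal P_\zeta(q)\,dq$ be any nonzero, non-negative measure supported in $[k_-,k_+]$, with $\int q^{-3/2}d\mu<\infty$. Delta functions and $k_+=\infty$ are allowed. Until the last part of this section we take $k\le k_-/4$, so that $u,v\ge4$. Define

$$
y=1-\frac{3-d^2}{2uv},\qquad \theta=\frac{1-d^2}{4uv},\qquad \Lambda=\ln\frac{1+y}{1-y}-\frac2y,\qquad F(y)=y^4(\pi^2+\Lambda^2).
$$

For $|d|\le1$ we have $29/32\le y<1$. Since $u^2+v^2-3=2uvy$ and $s^2-1=4uv(1-\theta)$, Eq. (3) is exactly

$$
\Omega_{\rm GW}=\frac34k^2\iint w(d)\,M\,d\mu(q)\,d\mu(p),\qquad M=\frac{(1-\theta)^2F(y)}{q^2p^2},\tag{4}
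$$

where $w(d)=(1-d^2)^2$ for $|d|\le1$ and $w=0$ otherwise.

The integrand is continuously differentiable in $k$. It and its derivative are locally bounded by a multiple of $(qp)^{-3/2}$. Differentiating at fixed $q$ and $p$ gives

$$
k\,\Omega_{\rm GW}'=\frac34k^2\iint_{|d|\le1}\left[(2-c)\,w+4d^2(1-d^2)\right]M\,d\mu\,d\mu,\qquad c=\frac{4}{s^2-1}+\frac{6\varphi(y)}{3-d^2}.\tag{5}
$$

Here $\varphi=(1-y)F'/F$. Using $\Lambda'=2/[y^2(1-y^2)]$,

$$
\varphi(y)=\frac{4(1-y)}{y}+\frac{2B}{y^2(1+y)},\qquad B=\frac{2\Lambda}{\pi^2+\Lambda^2}.\tag{6}
$$

**Properties of $\varphi$.** For $0.9\le y<1$ we show that

$$
\varphi'(y)<0,\qquad \varphi\ge4(1-y),\qquad \varphi\ge\tfrac43\sqrt{1-y}.\tag{7}
$$

In this range $\Lambda>0.7$, so $B>0$. Dropping the negative derivative of $1/[y^2(1+y)]$ gives

$$
\varphi'\le\frac4{y^2}\left[\frac{dB/d\Lambda}{y^2(1-y^2)(1+y)}-1\right].
$$

This is negative for $\Lambda\ge\pi$, where $dB/d\Lambda\le0$. For $\Lambda<\pi$, the identity $1-y=(1+y)e^{-\Lambda-2/y}$ gives

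$$
y^2(1-y^2)(1+y)=y^2(1+y)^3e^{-2/y}e^{-\Lambda}>0.6\,e^{-\Lambda}.
$$

Put $t=\Lambda^2/\pi^2<1$. Since $(1-t)/(1+t)\le e^{-2t}$ and $1+t\ge2^t$,

$$
e^\Lambda\frac{dB}{d\Lambda}=\frac{2e^\Lambda}{\pi^2}\frac{1-t}{(1+t)^2}\le\frac2{\pi^2}\,e^{\Lambda-(2+\ln2)t}\le\frac2{\pi^2}\exp\frac{\pi^2}{4(2+\ln2)}<0.51 .
$$

Hence $\varphi'<0$.

Equation (6) also gives $\varphi\ge4(1-y)+B$, which proves the second inequality. For the third, there are two cases:

- If $\Lambda\le\pi$, then $B>1/9$, and $\varphi\ge4\sqrt{B(1-y)}$ suffices.
- If $\Lambda\ge\pi$, then $B\ge1/\Lambda\ge(e/2)e^{-\Lambda/2}\ge(e/2)\sqrt{1-y}$.

It follows that $\varphi\le\varphi(29/32)<0.61$ throughout Eq. (5). Also $1-y\ge1/(uv)$, so

$$
\varphi\ge\varphi_+\equiv\varphi(1-k^2/k_+^2),
$$

with $\varphi_+=0$ if $k_+=\infty$. For $k\ll k_+$ we have $\varphi_+\simeq1/\ln(k_+/k)$.

**The floor.** Let $V=k_-/k$ and $y_V=1-3/(2V^2)$. Then $s\ge2V$ and $y\ge y_V$. We also have $6/(3-d^2)\le2+d^2$ and $4d^2(1-d^2)\ge4d^2w$. The bracket in Eq. (5) is therefore at least $\{n_\delta(V)+d^2[4-\varphi(y_V)]\}\,w$, where

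$$
n_\delta(V)=2-\frac4{4V^2-1}-2\varphi\!\left(1-\frac3{2V^2}\right).\tag{8}
$$

Hence $n_{\rm GW}\ge n_\delta(V)$, with equality for a single line at $k_-$. By Eq. (7), $n_\delta$ increases with $V$.

**A factorized comparison kernel.** An upper bound cannot be obtained pair by pair, because $4d^2(1-d^2)/w$ diverges as $|d|\to1$. We must use the fact that each momentum also pairs with itself. To do so, we compare $M$ with a product. Let

$$
g(q)=\frac1{q^2}\,F\!\left(1-\frac{3k^2}{4q^2}\right)^{1/2},\qquad r=\frac{M}{g(q)g(p)}.
$$

We claim that, for $|d|\le1$,

$$
\frac1{1+1.02\,\varphi(y)}\le r\le1.\tag{9}
$$

Since $u/v$ and $v/u$ are at most $5/4$, the quantity $1-y\ge1/(uv)$ exceeds both $3/(4u^2)$ and $3/(4v^2)$. As $F$ is increasing, $r\le1$.

For the other side, regard $G=\ln F$ as a function of $z=-\ln(1-y)$. Then $dG/dz=\varphi$, so $G$ is concave by Eq. (7). The values of $z$ in $g(q)$ and $g(p)$ have mean $\bar z=\ln(4uv/3)\le z+\ln2$. Thus

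$$
q^2p^2g(q)g(p)\le e^{G(\bar z)}\le2^{\varphi}F(y).\tag{10}
$$

Moreover $\theta\le(1-y)/6\le\varphi/24$, so $(1-\theta)^2\ge1-\varphi/12$. It remains to check that

$$
(1+1.02\varphi)(1-\varphi/12)\ge2^\varphi\qquad(0\le\varphi\le0.61).
$$

The left side is concave and the right side is convex. They agree at $0$, and at $0.61$ they are approximately $1.540$ and $1.526$. This proves Eq. (9).

**The ceiling.** Put $\lambda=2\sqrt3-2$. Let $E(d)=\lambda w-4d^2(1-d^2)$ for $|d|\le1$, and $E=0$ otherwise. Equations (4) and (5) give

$$
\left(2\sqrt3-\frac{\varphi_+}2-n_{\rm GW}\right)\Omega_{\rm GW}=\frac34k^2\iint r\left[E+\left(c-\frac{\varphi_+}2\right)w\right]d\nu\,d\nu,\tag{11}
$$

where $d\nu=g\,d\mu$ is a finite non-negative measure.

We have $c-\varphi_+/2>3\varphi/2>1.02\lambda\varphi$. The integrand is then strictly greater than $E$ whenever $|d|<1$:

- Where $E\le0$, this follows from $r\le1$.
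- Where $E>0$, we have $E\le\lambda w$. The bracket exceeds $(1+1.02\varphi)E$, and Eq. (9) applies.

It now suffices to prove

$$
\iint E\!\left(\frac{q-p}k\right)d\nu(q)\,d\nu(p)\ge0\qquad\text{for every }\nu\ge0.\tag{12}
$$

Set $d_0^2=(3-\sqrt3)/2$ and $x=d/d_0$. For $|x|\le1/d_0\approx1.26$, direct substitution gives

$$
E/\lambda=U(x)\equiv1-3x^2+\tfrac32x^4 .
$$

Let $\psi(t)=\sin\pi t$ on $[-1,1]$ and zero elsewhere. Its autocorrelation $H(x)=\int\psi(t)\psi(t+x)\,dt$ is even and vanishes for $|x|\ge2$. On $[0,2]$,

$$
H(x)=\left(1-\frac x2\right)\cos\pi x+\frac{\sin\pi x}{2\pi},\qquad H'(x)=-\pi\left(1-\frac x2\right)\sin\pi x .
$$

We have $U(0)=H(0)=1$ and $U(1)=H(1)=-1/2$. Euler's product for the sine gives

$$
(U-H)'=x(1-x^2)\left[\pi^2\left(1-\frac x2\right)\prod_{j\ge2}\left(1-\frac{x^2}{j^2}\right)-6\right].
$$

The bracket decreases on $[0,2]$. It equals $\pi^2-6>0$ at $x=0$ and $\pi^2/4-6<0$ at $x=1$. So $U-H$ rises from zero, returns to zero at $x=1$, and increases again up to $x=2$. Thus $U\ge H$ on $[0,2]$.

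On $[1,2]$, $H$ increases from $-1/2$ to $0$, so $H\le0$ for $|x|\ge1$. Together these facts give $E(d)\ge\lambda H(d/d_0)$ for all $d$. The left side of Eq. (12) is therefore at least

$$
\lambda\int dt\left[\int\psi\!\left(t+\frac q{d_0k}\right)d\nu(q)\right]^2\ge0 .
$$

We conclude that

$$
n_{\rm GW}<2\sqrt3-\varphi_+/2.\tag{13}
$$

To see that $2\sqrt3$ is optimal, take $N\ge2$ lines of equal weight, spaced by $k\sqrt{1-\xi}$ with $0<\xi\le1/2$. Only self-pairs and nearest neighbors contribute. Send $k_-/k\to\infty$ at fixed $N$. Then $c\to0$, the values of $M$ for different pairs have ratios tending to 1, and Eq. (5) gives

$$
n_{\rm GW}\to2+\frac{4\beta\xi(1-\xi)}{1+\beta\xi^2},\qquad\beta=2-\frac2N .
$$

At $\xi=1/(1+\sqrt{1+\beta})$ this limit is

$$
n_N=2\sqrt{3-2/N}.\tag{14}
$$

Already $n_3\approx3.055$, and $n_N\to2\sqrt3$. Because the integrands in Eqs. (4) and (5) are continuous, smooth narrow peaks come arbitrarily close to the same values.

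**Single-peaked spectra.** Suppose $\mathcal P_\zeta$ is non-decreasing up to some point and non-increasing afterwards. Then $\mathcal P_\zeta(q)=\int_0^\infty\mathbf 1[\mathcal P_\zeta(q)>t]\,dt$ is a superposition of indicators of nested intervals. By symmetry of the kernel, $\Omega_{\rm GW}/k^3$ is a non-negative superposition of terms

$$
\int_{I_1}dq\int_{-1}^1 dd\;w(d)\,M\big|_{p=q-kd}\;\mathbf 1_{I_2}(q-kd),\qquad I_1\subset I_2 .
$$

Since $q\in I_2$, the indicator is non-increasing in $k$. This is the mechanism behind the unimodality of the autocorrelation of a unimodal density [14].

The remaining factor is $M=k^4(s^2-1)^2F/(16q^4p^4)$. At fixed $q$ and $d$,

$$
k\,\partial_k\ln M=\frac{4u}v-\frac{8us}{s^2-1}-\frac sv\varphi\le\frac sv\left(\frac{4ud}{s^2}-\varphi\right)\le-\frac sv\left(\varphi-\frac1v\right),
$$

where the last step uses $d\le1$ and $4uv\le s^2$. By Eq. (7), $1/v\le\sqrt{5/4}\,\sqrt{1-y}<\varphi$, so this derivative is negative. Using also $s/v\ge2-k/k_-$, we obtain

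$$
n_{\rm GW}<3,\qquad\text{and}\qquad n_{\rm GW}\le3-\left(2-\frac k{k_-}\right)\left(\varphi_+-\frac k{k_-}\right)\ \text{ if }\varphi_+\ge\frac k{k_-}.\tag{15}
$$

For finite $k_+$ and $k\to0$, the second bound is $3-2/\ln(k_+/k)$ to leading order in the inverse logarithm. Smooth peaks attain it at that order [5].

**Growth across a band.** We return to arbitrary shapes and show that an index above 3 cannot be sustained. Let $k_2\le k_-/4$ and $R=k_2/k_1\ge2$. Define $g$, $\nu$ and $\bar z$ at $k=k_2$, so that $M(k_2)\le g(q)g(p)$.

At $k_1$, every contributing pair has $z\ge\ln(2qp/3k_1^2)\ge\bar z+\ln2$. Concavity gives $G(z)\ge G(\bar z)+\varphi\ln2$, with $\varphi$ evaluated at this $z$. Since $2^\varphi(1-\varphi/12)\ge1$ for $0\le\varphi\le0.61$, the first inequality in Eq. (10) yields $M(k_1)\ge g(q)g(p)$.

With $x=(q-p)/k_1$ and $W(x)=w(x/R)$, we thus have

$$
\frac{\Omega_{\rm GW}(k_2)}{\Omega_{\rm GW}(k_1)}\le R^2\,\frac{\iint W(x)\,d\nu\,d\nu}{\iint w(x)\,d\nu\,d\nu}.\tag{16}
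$$

Let $\Delta(x)=\max(1-|x|/\ell,0)$ with $\ell=3\sqrt6/8$. The maximum of $2x-x^3$ on $[0,1]$ is $1/\ell$, so $\Delta\le w$.

The function $w$ is $C^1$ and obeys $w''+4w\ge0$. Hence $W''+\omega^2W\ge0$ with $\omega=2/R$. Variation of constants then gives

$$
W(x+t)+W(x-t)\ge2\cos(\omega t)\,W(x)\qquad(0\le\omega t\le\pi).
$$

Integrating against $\Delta(t)$ over $0\le t\le\ell$,

$$
(\Delta*W)(x)\ge\ell\,\frac{\sin^2(\ell/R)}{(\ell/R)^2}\,W(x)\ge\ell\left(1-\frac9{32R^2}\right)W(x).
$$

The triangle $\Delta$ is the autocorrelation of a box. The Cauchy–Schwarz inequality therefore gives $\iint\Delta(x-t)\,d\nu\,d\nu\le\iint\Delta(x)\,d\nu\,d\nu$ for every $t$. Since $\int W=16R/15$,

$$
\iint\Delta*W\,d\nu\,d\nu\le\frac{16R}{15}\iint w\,d\nu\,d\nu .
$$

Substituting into Eq. (16),

$$
\frac{\Omega_{\rm GW}(k_2)}{\Omega_{\rm GW}(k_1)}\le\frac{128\,R^3}{45\sqrt6\,\left[1-9/(32R^2)\right]}<\frac54R^3.\tag{17}
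$$

The constant $5/4$ is close to the best possible. Take a comb of spacing $0.92k_1$, and send $k_-/k_1$, then $N$, then $R$ to infinity. The ratio divided by $R^3$ tends to $(16/15)/\{0.92[1+2w(0.92)]\}>1.10$.

**Spectra with an infrared tail.** We now remove the assumption of a gap. Let $\mathcal P_\zeta$ be positive, continuous and piecewise $C^1$ on $(0,Q]$, with

$$
0\le a\le\frac{d\ln\mathcal P_\zeta}{d\ln q}\le b .
$$

Above $Q$ it is arbitrary, subject to the same convergence condition as before. The broken power law behind Eq. (1) has $a=b=n_1$ and $Q=k_p$.

Choose any $V\ge4$ such that $X=(Q-k)/(Vk)>1$, and put $\gamma=2a-n_\delta(V)$. With $m=\min(q,p)$, define

$$
\chi(m)=\frac{(XVk/m)^\gamma-1}{X^\gamma-1}\qquad(Vk\le m\le XVk).
$$

Set $\chi=1$ below this interval and $\chi=0$ above it. The case $\gamma=0$ is understood as a limit. We hold $\chi$ fixed while differentiating in $k$. To avoid the endpoint, one may lower $Q$ slightly and restore it at the end.

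Split the integrand of Eq. (3) using the weights $\chi$ and $1-\chi$.

- In the first part both momenta lie below $Q$. We differentiate $\chi\,\mathcal P_\zeta\mathcal P_\zeta$ at fixed $u,v$.
- In the second part $m\ge Vk$. We differentiate the kernel at fixed $q,p$ and use the pointwise bound that gave Eq. (8).

It follows that $n_{\rm GW}$ is at least the average of $2a\chi+m\chi'+(1-\chi)n_\delta(V)$, weighted by the integrand of Eq. (3). On the middle interval this expression equals the constant $n_\delta(V)-\gamma/(X^\gamma-1)$. On the outer intervals it equals $2a$ or $n_\delta(V)$, and both are larger. Hence

$$
n_{\rm GW}\ge n_\delta(V)-\frac{\gamma}{X^\gamma-1}.\tag{18}
$$

Taking $V=\sqrt{Q/k}$, the right side tends to $\min(2a,2)$ as $k/Q\to0$, uniformly in the shape above $Q$.

For the ceiling, take $k<Q/5$. Let $\varepsilon$ be the fraction of $\Omega_{\rm GW}(k)$ that comes from pairs with $m<4k$, and hold this cutoff fixed. In the variables $u,v$, the domain of that contribution shrinks as $k$ grows, and its integrand grows no faster than $k^{2b}$. The remainder is the signal of a gapped spectrum. Therefore

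$$
n_{\rm GW}\le(1-\varepsilon)\,2\sqrt3+2b\,\varepsilon,\tag{19}
$$

and $2\sqrt3$ may be replaced by 3 for a single-peaked spectrum.

The fraction $\varepsilon$ is small for steep tails. Its numerator is at most $\mathcal P_\zeta(5k)^2\iint T$. For $k\le Q/10$, Eq. (4) shows that momenta in $[Q/2,Q]$ alone contribute at least a constant times $\mathcal P_\zeta(Q/2)^2(k/Q)^3$. Since $\mathcal P_\zeta(5k)\le(10k/Q)^a\,\mathcal P_\zeta(Q/2)$,

$$
\varepsilon=O\!\left[(k/Q)^{2a-3}\right],\tag{20}
$$

with a constant depending only on $a$.

## III. The results

Table I collects the bounds.

| Curvature spectrum | Floor on $n_{\rm GW}$ | Ceiling on $n_{\rm GW}$ |
|---|---|---|
| Any shape above $k_-\ge4k$, zero below | $n_\delta(k_-/k)$, attained | $2\sqrt3$, optimal |
| The same, single-peaked | $n_\delta(k_-/k)$ | $3$, optimal, refined in Eq. (15) |
| Tail index in $[a,b]$ below $Q>5k$, any shape above | Eq. (18) | Eq. (19) |

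*Table I. Bounds on the index. In the last row the ceiling $2\sqrt3$ is unchanged if $b\le\sqrt3$, and it is recovered as $k/Q\to0$ if $a>3/2$.*

Evaluating Eq. (8) gives $n_\delta\approx0.718,\ 0.911,\ 1.210,\ 1.545$ at $k_-/k=4,\ 5,\ 10,\ 100$. Thus no spectrum confined to $q\ge4k$ can produce the SMBHB index at $k$.

The same conclusion holds with a steep tail. Suppose the spectrum rises as $q^4$ up to $Q$, as is typical of ultra-slow-roll inflation [15]. Equation (18) with $V=5$ gives $n_{\rm GW}>0.79$ for all $k\le Q/10$, whatever happens above $Q$. This is the separation of scales quoted in Ref. [3].

For PTA data, ratios between bins are more useful than derivatives. Let $\Omega_\delta$ be the signal of a single line at $k_-$. Integrating the floor and using Eq. (17) gives, for $2k_1\le k_2\le k_-/4$,

$$
\frac{\Omega_\delta(k_2)}{\Omega_\delta(k_1)}\le\frac{\Omega_{\rm GW}(k_2)}{\Omega_{\rm GW}(k_1)}<\frac54\left(\frac{k_2}{k_1}\right)^3,\qquad\Omega_\delta\propto k^2\left(1-\frac{k^2}{4k_-^2}\right)^2F\!\left(1-\frac{3k^2}{2k_-^2}\right).\tag{21}
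$$

The 14 NANOGrav bins used in Ref. [3] lie at $f_j=jf_1$. If the curvature power lies above $4f_{14}$, we may take $k_-=56k_1$, and

$$
26.9<\frac{\Omega_{\rm GW}(f_{14})}{\Omega_{\rm GW}(f_1)}<3430.\tag{22}
$$

The band-averaged index then lies between $1.24$ and $3.09$. Circular SMBHBs give a ratio of $14^{2/3}\approx5.8$, which is below the floor by more than a factor of four.

NANOGrav's power-law fit corresponds to $n_{\rm GW}=1.8\pm0.6$ at 90% credibility [1], and its central value is inside the window. A measured ratio outside Eq. (22) would exclude all such spectra at once, within the assumptions of Eq. (3) and with no prior on their shape.

## IV. Conclusion

We have turned the approximate model independence of the SIGW infrared tail into inequalities that hold at finite frequency for every spectral shape. The optimal floor is the monochromatic index, and the optimal constant ceiling is $2\sqrt3$. The law $3-2/\ln(k_p/k)$ is the asymptotic ceiling for single peaks.

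The condition $k\ll k_-$ alone does not imply that law, nor even $n_{\rm GW}\le3$. The excess occurs when $k$ is comparable to the spacing of the peaks, so it does not conflict with the $k\to0$ limit for a fixed smooth spectrum. Across a band spanning at least an octave, the growth exceeds $k^3$ by less than 25%.

The value $2\sqrt3$ is approached only logarithmically in $k_-/k$, and we do not claim that the correction $-\varphi_+/2$ in Eq. (13) is optimal. We have not refitted the data, so the Bayes factors of Ref. [3] are neither confirmed nor revised here. The bounds assume Gaussian perturbations, leading order and exact radiation domination. The QCD crossover [16] and dissipation [17] modify the kernel, and a precision PTA test would need to include them.
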